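\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{propA}{Proposition A}
\newcommand\RR{\mathbb R}
\newcommand\BB{\mathbb B}
\newcommand\Sp{\mathbb S}
\newcommand\EE{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\dd{\,\mathrm d}
\newcommand\ip[2]{\langle#1,#2\rangle}
\newcommand\ind{\mathbf 1}
\newcommand\oG{\overline G}
\newcommand\fr{\mathfrak r}
\newcommand\fs{\mathfrak s}
\DeclareMathOperator\conv{conv}

\title[Monotonicity under inclusion for random polytopes]
{The threshold for monotonicity under inclusion\\
of the expected volume of a random polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K_n$ be the convex hull of $n$ independent uniform points in a convex
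body $K\subset\RR^d$. Meckes and Reitzner asked whether $K\subset L$ implies
$\EE|K_n|\le\EE|L_n|$. Rademacher disproved this for $n=d+1$ and $d\ge4$, and
asked whether it holds as soon as $n$ exceeds a bound which depends only on
$d$. We show that it does, and that the least such bound is
\[n_0(d)=\Bigl(\frac{2d}\pi+o(d)\Bigr)^{d^2/4},\qquad d\to\infty.\]
In high dimension there are counterexamples for every $n$ between $d+1$ and a
quantity of this form. Above the threshold, we determine the exponential order
of the least possible ratio between $\EE|L_n|-\EE|K_n|$ and $|L|-|K|$.
\end{abstract}
\maketitle

\section{Introduction}
Some of the simplest questions about random polytopes concern monotonicity,
see the survey~\cite{BR}. One may first vary the number of points and ask
whether the expected number of faces increases. This was proved in the plane by
Devillers, Glisse, Goaoc, Moroz and Reitzner~\cite{DGGMR}, and recently in
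dimension three by Aiger~\cite{Aiger}. One may also keep the number of points
fixed and enlarge the body which contains them. This second question has ties
with high-dimensional convex geometry. For random simplices, monotonicity of
the expected volume up to a factor $C^d$ is equivalent to the slicing
conjecture (see~\cite{Rad}), now a theorem of Klartag and Lehec~\cite{KL}.

We are concerned with the exact form of the second question. For a convex body
$K\subset\RR^d$, $d\ge2$, let $K_n$ be the convex hull of $n$ independent
uniform points in $K$, and let $V_n(K):=\EE|K_n|$ be its expected volume.
Meckes, for $n=d+1$, and Reitzner, for general $n$, asked whether
\begin{equation}\label{M}
K\subset L\quad\Longrightarrow\quad V_n(K)\le V_n(L)\tag{M}
\end{equation}
for all convex bodies in $\RR^d$, see~\cite{Rad,Rei}. For $n=d+1$,
Rademacher~\cite{Rad} proved~\eqref{M} when $d\le2$ and disproved it when
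$d\ge4$. Reichenwallner and Reitzner~\cite{RR} treated higher moments of the
volume of the simplex, and Kunis, Reichenwallner and Reitzner~\cite{KRR}
disproved~\eqref{M} for $d=3$ and $n=4$. On the other hand, the inequality holds
for a given pair $K\subset L$ and all large $n$, simply because
$V_n(K)\to|K|$. Rademacher~\cite[Section~4, Question~1]{Rad} asked whether the
required sample size can be chosen independently of $K$ and $L$. We know of no
earlier answer, and of no earlier result on~\eqref{M} for $n>d+1$.

Our first theorem answers Rademacher's question. It is convenient to introduce
\[\fr(d,n):=\inf_{K\subsetneq L}\frac{V_n(L)-V_n(K)}{|L|-|K|},\]
so that~\eqref{M} holds if and only if $\fr(d,n)\ge0$.

\begin{theorem}[Uniform monotonicity]\label{thm:uniform}
There is an absolute constant $C$ such that $\fr(d,n)\ge(Cd)^{-d/2}$ for all
$d\ge2$ and all $n\ge(Cd)^{d(d+1)/4}$.
\end{theorem}

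Hence there is a least integer $n_0(d)\ge d+1$ such that~\eqref{M} holds for
all $n\ge n_0(d)$. The bound above is much larger than $d^{d/2}$, the scale at
which the random polytope starts to fill the ball~\cite{BKT}. It is
nevertheless of the right form.

\begin{theorem}[Location of the threshold]\label{thm:threshold}
Let $\varepsilon\in(0,2/\pi)$. For all sufficiently large $d$,
\begin{enumerate}
\item[(i)] \eqref{M} holds for every
$n\ge\bigl((\frac2\pi+\varepsilon)d\bigr)^{d^2/4}$;
\item[(ii)] \eqref{M} fails for every $n$ with
$d+1\le n\le\bigl((\frac2\pi-\varepsilon)d\bigr)^{d^2/4}$.
\end{enumerate}
In particular, $n_0(d)^{4/d^2}\sim2d/\pi$ as $d\to\infty$.
\end{theorem}

\begin{theorem}[Growth rate above the threshold]\label{thm:rate}
Uniformly over the sample sizes in Theorem~\ref{thm:threshold}(i),
\[\fr(d,n)=\Bigl(\frac\pi{2d}\Bigr)^{d/2}e^{o(d)},\qquad d\to\infty.\]
\end{theorem}

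As in~\cite{Rad}, the problem reduces to comparing the volume gained by adding
a boundary point to the sample with the volume gained by adding a uniform
point. To estimate these gains we use the idea of Calka and Dadoun~\cite{CD} of
examining a high-dimensional random polytope one direction at a time. The law
of its support function is given by the volume of a cap, and Wendel's formula
inside that cap controls its radius-vector function. (We do not need their
covering arguments.) The radius-vector function shows that a uniform point
gains at most about $n^{-1-2/(d+1)}$ of the volume. A boundary point, in
contrast, always gains at least a constant multiple of $1/n$, because the
support function leaves an empty cap next to it. The threshold is reached when
the two quantities meet.

The main work is to find the best constant in the second bound. We integrate
over all the caps which contain the boundary point, and show that in high
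dimension the worst case is the center of the flat face of a half-ball. The
half-ball was already the basis of Rademacher's counterexample.
Theorem~\ref{thm:threshold} is asymptotic, and we do not determine $n_0(d)$ in
any fixed dimension.

Section~\ref{sec:prelim} contains the reduction and two integral formulas for
the gain. Uniform points are treated in Section~\ref{sec:uniform}. Boundary
points are treated in Section~\ref{sec:boundary}, where
Theorem~\ref{thm:uniform} is proved. Theorems~\ref{thm:threshold}
and~\ref{thm:rate} follow in Section~\ref{sec:threshold}. A Gaussian
approximation for log-concave vectors is deferred to the Appendix.

\smallskip\noindent\textbf{Notation.}
We write $|\cdot|$ for volume and $\|\cdot\|$ for the Euclidean norm. The unit
ball is $\BB^d$, its volume is $\kappa_d$, and $\dd u$ is surface measure on
$\Sp^{d-1}$. Unless stated otherwise, $c,C>0$ are absolute constants which may
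change from line to line, and $o(\cdot)$ refers to $d\to\infty$, uniformly in
the body and the sample size. The letter $\xi$ denotes a standard Gaussian
variable. Standard facts on log-concavity (Pr\'ekopa's theorem, Borell's
comparison of moments, the maximal entropy of the Gaussian law) can be found
in~\cite{BGVV}.

\section{Preliminaries}\label{sec:prelim}
Let $A$ be a convex body, $X$ a uniform point in $A$, and $N\ge d$. The
\emph{gain} of a point $x$ and the \emph{mean gain} are the affine invariants
\[G_N(A;x):=\frac{\EE\,|\conv(\{x\}\cup A_N)\setminus A_N|}{|A|},\qquad
\oG_N(A):=\EE\,G_N(A;X)=\frac{V_{N+1}(A)-V_N(A)}{|A|}.\]
The next lemma is the variational argument of~\cite{Rad}, written for a general
sample size.

\begin{lemma}[First variation]\label{lem:variation}
For $n=N+1$ we have $\fr(d,n)=n\delta$, where $\delta$ is the infimum of
$G_N(A;x)-\oG_N(A)$ over all convex bodies $A\subset\RR^d$ and all
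$x\in\partial A$.
\end{lemma}
\begin{proof}
Here $d$ and $n$ are fixed. Let $A\subsetneq A'$, let $\eta:=1-|A|/|A'|$, and
let $Y$ be uniform in $A'\setminus A$. Conditioning on the number of sample
points in $A'\setminus A$ gives
\begin{equation}\label{eq:variation}
V_n(A')-V_n(A)=n\eta|A|\bigl(\EE\,G_N(A;Y)-\oG_N(A)\bigr)+O(\eta^2|A'|).
\end{equation}
Given $K\subset L$, apply this to consecutive bodies in the increasing chain
$A^j:=(1-\frac jk)K+\frac jkL$, $0\le j\le k$. Then $\eta=O(1/k)$, the point
$Y$ is within $O(1/k)$ of $\partial A^j$, and $G_N(A^j;\cdot)$ is Lipschitz on
$L$, uniformly in $j$ and $k$. Summing over $j$ and letting $k\to\infty$ yields
$V_n(L)-V_n(K)\ge n\delta(|L|-|K|)$.

Conversely, let $x\in\partial A$ and $x'\notin A$. Then $x'$ is an exposed
point of $L:=\conv(A\cup\{x'\})$, so there are caps of $L$ which shrink to
$x'$. Remove such a cap to obtain $K$. The gains are continuous in the point
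and, for the Hausdorff metric, in the body. So~\eqref{eq:variation} gives
$\fr(d,n)\le n(G_N(L;x')-\oG_N(L))$. Now let $x'\to x$.
\end{proof}

For $u\in\Sp^{d-1}$ and $t\in\RR$, let $s=s(u,t):=\PP(\ip uX\ge t)$, and let
$f=f(u,t)$ be the density of $\ip uX$ at $t$. Thus $(1-s)^N$ is the
distribution function of the support function of $A_N$ in the direction $u$.
Let $D=D(u,t)$ be the determinant of the $(d-1)\times(d-1)$ covariance matrix
of a uniform point in the section $A\cap\{\ip u\cdot=t\}$. Among convex bodies
of given volume, balls minimize this determinant~\cite{BGVV}, so
\begin{equation}\label{eq:cov}
D\ge\kappa_{d-1}^{-2}(d+1)^{-(d-1)}(|A|f)^2,
\end{equation}
with equality if the section is a ball. We also use the zonoid $Z$ and the
concave function $\fs$ on $Z$ defined by
\[Z:=\{\EE[g(X)X]:0\le g\le1\},\qquad
\fs(z):=\max\{\EE\,g(X):0\le g\le1,\ \EE[g(X)X]=z\}.\]
The support function of $Z$ is $u\mapsto\EE\ip uX_+$.

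\begin{lemma}[Integral formulas for the gain]\label{lem:formulas}
For $N\ge d$ and $x\in\RR^d$,
\begin{align}
G_N(A;x)&=\frac1{|A|}\binom Nd\int_{\Sp^{d-1}}\int_\RR
(\ip ux-t)_+\,(1-s)^{N-d}f^dD\dd t\dd u,\label{eq:BP}\\
G_N(A;0)&=\frac1{|A|}\binom Nd\int_Z(1-\fs(z))^{N-d}\dd z.\label{eq:zonoid}
\end{align}
\end{lemma}
The case $N=d$ of~\eqref{eq:zonoid} is Vitale's formula~\cite{Vit}. A formula
of the same kind for $V_n$ in dimension three appears in~\cite{Aiger}.
\begin{proof}
The set $\conv(\{x\}\cup A_N)\setminus A_N$ is tiled by the pyramids with apex
$x$ over the facets of $A_N$ visible from $x$. A facet with outer normal $u$,
height $t$ and area $\Delta$ contributes $\frac1d(\ip ux-t)_+\Delta$. The
affine Blaschke--Petkantschin formula~\cite[Theorem~7.2.7]{SW} has Jacobian
$(d-1)!\,\Delta$, and $d$ uniform points in a section satisfy
$\EE\Delta^2=dD/(d-1)!$. This proves~\eqref{eq:BP}.

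For $w\in\RR^d$, put $g_w:=\ind\{\ip w\cdot\le1\}$, $z(w):=\EE[g_w(X)X]$ and
$\Psi(w):=\EE(1-\ip wX)_+$. For $0\le g\le1$,
\[\EE\,g(X)-\ip w{\EE[g(X)X]}\le\Psi(w),\]
with equality only if $g=g_w$ almost everywhere on $A$. Hence
$\fs(z(w))=\EE\,g_w(X)$. Moreover $z(\cdot)$ is injective on the open set
$\Omega$ of those $w$ for which the hyperplane $\{\ip w\cdot=1\}$ meets the
interior of $A$. If $z$ is interior to $Z$, then $\Psi+\ip\cdot z$ is coercive,
because $\Psi(w)\ge\EE\ip{-w}X_+$. At a minimum, $z=-\nabla\Psi(w)=z(w)$. Since
$z(w)\in\{0,\EE X\}$ for $w\notin\Omega$, the set $z(\Omega)$ has full measure
in $Z$.

Write $u=-w/\|w\|$ and $t=-1/\|w\|$. On $\Omega$ the map $z(\cdot)$ is $C^1$,
with differential $-\|w\|^{-1}f\,\EE[XX^{\mathsf T}\mid\ip uX=t]$. Its Jacobian
is $\|w\|^{-d-2}f^dD$. Thus $\mathrm dz=|t|f^dD\dd t\dd u$, which
turns~\eqref{eq:BP} into~\eqref{eq:zonoid}.
\end{proof}

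We close with some estimates for the unit ball. If $X$ is uniform in $\BB^d$,
then
\[R:=\EE\ip uX_+=\frac{\kappa_{d-1}}{(d+1)\kappa_d}\sim\frac1{\sqrt{2\pi d}}.\]
For $t\in(0,1)$ and $r:=\sqrt{1-t^2}$, the cap of height $t$ has relative
volume $\sigma(t)=(d+1)R\int_t^1(1-v^2)^{(d-1)/2}\dd v$. Comparing with the
integral of $v(1-v^2)^{(d-1)/2}$, and noting that the cap lies in a ball of
radius $r$, we get
\begin{equation}\label{eq:cap}
Rr^{d+1}\le\sigma(t)\le\min\{Rr^{d+1}/t,\ r^d\}.
\end{equation}
Finally, Stirling's formula gives, for $N>d$,
\begin{equation}\label{eq:mode}
\binom Nd p^d(1-p)^{N-d}\ge\frac c{\sqrt d},\qquad p:=\frac dN.
\end{equation}

\section{The gain of a uniform point}\label{sec:uniform}
The upper bound rests on the argument used in~\cite[Section~5]{CD} for the
radius-vector function.

\begin{lemma}[Upper bound in every body]\label{lem:mean-upper}
If $N\ge4d^2$, then $N\oG_N(A)\le Cd^2N^{-2/(d+1)}$.
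\end{lemma}
\begin{proof}
Take $M\ge d+1$ uniform points in $\BB^d$, a unit vector $u$, and $t\in(0,1)$.
Split the points according to whether $\ip u\cdot>t$ or not, and project both
groups onto $u^\perp$. If the origin is in the convex hull of each projected
group, then $tu\in(\BB^d)_M$. By Wendel's formula~\cite{Wen}, the hull of $k$
independent points with a symmetric density in $\RR^{d-1}$ misses the origin
with probability at most $\PP(\mathrm{Bin}(k,\frac12)<d)$. Both parts of the
ball have relative volume at least $\sigma(t)$, so
\[\PP\bigl(tu\notin(\BB^d)_M\bigr)
\le2\,\PP\bigl(\mathrm{Bin}(M,\sigma(t)/2)<d\bigr)=2\,\PP(\sigma(t)<2U),\]
where $U$ is the $d$-th smallest of $M$ uniform variables on $[0,1]$.
By~\eqref{eq:cap}, $\sigma(t)<2U$ implies $1-t\le(2U/R)^{2/(d+1)}$. We
integrate in polar coordinates, and use $\EE U\le d/M$ with Jensen's
inequality. Since balls minimize $V_M(A)/|A|$, by Groemer's theorem~\cite{Gro},
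we obtain
\[1-\frac{V_M(A)}{|A|}\le1-\frac{V_M(\BB^d)}{\kappa_d}
\le2d\Bigl(\frac{2d}{RM}\Bigr)^{2/(d+1)}\le CdM^{-2/(d+1)}.\]
By~\eqref{eq:BP}, $\oG_M(A)/\binom Md$ is nonincreasing in $M$. Let
$j:=\lfloor N/(2d)\rfloor$. For $N-j\le M<N$ we have
$\binom Nd\le C\binom Md$, hence $\oG_N(A)\le C\oG_M(A)$. Summing over these
$M$ gives $j\oG_N(A)\le C(1-V_{N-j}(A)/|A|)$, and the claim follows.
\end{proof}

Let $\BB^d_+:=\{x\in\BB^d:x_d\ge0\}$ be the half-ball.

\begin{lemma}[Lower bound in the half-ball]\label{lem:mean-lower}
As $d\to\infty$,
\[N\oG_N(\BB^d_+)\ge\begin{cases}
\bigl(\frac9{4d}\bigr)^{d/2}e^{-o(d)},&\text{if }500d\le N\le e^{d^{3/2}},\\[.3em]
N^{-2/d}e^{-o(d)},&\text{if }N\ge e^{d^{3/2}}.\end{cases}\]
\end{lemma}
\begin{proof}
Averaging~\eqref{eq:BP} over $x$ replaces $(\ip ux-t)_+$ by
$P:=\EE(\ip uX-t)_+$. We compare $f,D,P$ with their values $f_*,D_*,P_*$ for
the full ball. If $u_d\ge0$, then $\BB^d_+$ contains at least half of each
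section of $\BB^d$ with normal $u$ and nonnegative height. So for $t>0$,
\[f\ge f_*,\qquad P\ge P_*,\qquad s\le2\sigma(t),\qquad D\ge D_*/4,\]
the last bound coming from~\eqref{eq:cov}. If $u_d\ge r$, then the whole cap
lies in $\BB^d_+$ and $f=2f_*$. By~\eqref{eq:cap},
\[f_*^{d-1}D_*=(Rr^{d+1})^{d-1}\ge(t\sigma)^{d-1},\qquad
P_*\ge\frac{\sigma(1-t)}{d+1}\ge\frac{\sigma^{1+2/d}}{2(d+1)}.\]
Here we used that the centroid of a cap lies above its base by at least
$1/(d+1)$ of its width.

Let $\sigma_0:=d/(2N)$, and let $t_0,r_0$ be the corresponding values of $t,r$.
We restrict the integral to $(1-\frac1d)\sigma_0\le\sigma\le\sigma_0$, where
$t\ge t_0$ and $r\le r_0$. Since $f_*\dd t=-\mathrm d\sigma$, the
bound~\eqref{eq:mode} gives
\[N\oG_N(\BB^d_+)\ge
cqN\binom Ndt_0^{d-1}\int_{(1-1/d)\sigma_0}^{\sigma_0}
\sigma^{d+2/d}(1-2\sigma)^{N-d}\dd\sigma
\ge\frac c{\sqrt d}\,q\,2^{-d}\,t_0^{d-1}N^{-2/d}.\]
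We may take $q=\frac12$. We may also take $q=2^d\pi_0$, where $\pi_0$ is the
proportion of directions with $u_d\ge r_0$.

In the first range, $\sigma_0\le10^{-3}<\PP(\xi>3)$. The coordinates of a
uniform point of $\sqrt d\,\BB^d$ are asymptotically standard Gaussian, so
$t_0\ge3/\sqrt d$ for large $d$. Also $N^{-2/d}=e^{-o(d)}$, and we take
$q=\frac12$. In the second range, $r_0\to0$ by~\eqref{eq:cap}. Then $t_0^{d-1}$
and $\pi_0$ are both $e^{-o(d)}$, and we take $q=2^d\pi_0$.
\end{proof}

\section{The gain of a boundary point}\label{sec:boundary}
Let $x\in\partial A$. After an affine map, we may assume that
\begin{equation}\label{eq:position}
x=0,\qquad|A|=1,\qquad A\subset\{(y,h)\in\RR^{d-1}\times\RR:h\ge0\}.
\end{equation}
Put $F(t):=|A\cap\{h\le t\}|$. Both $F$ and $1-F$ are log-concave, and $F'$ is
continuous and positive where $0<F<1$. In particular $\Lambda:=-\log(1-F)$ is
convex, with $\Lambda(0)=0$.

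\subsection{A bound in every dimension}
\begin{lemma}[Gain from one empty cap]\label{lem:crude}
If $N\ge4d$ and $x\in\partial A$, then $NG_N(A;x)\ge(c/\sqrt d)^d$.
\end{lemma}
\begin{proof}
Let $p:=d/N$, $F(h_1)=p$ and $F(h_2)=2p$. By convexity,
$h_1/h_2\ge\Lambda(h_1)/\Lambda(h_2)\ge\frac14$. Consider the event that no
sample point has $h\le h_1$, and exactly $d$ points $X_1,\dots,X_d$ have
$h_1<h\le h_2$. Its probability is $\binom Ndp^d(1-2p)^{N-d}\ge e^{-4d}$. On
this event the simplex $\frac14\conv(0,X_1,\dots,X_d)$ lies in $\{h\le h_1\}$,
and is therefore disjoint from $A_N$.

Conditionally, the $X_i$ are independent and uniform in a convex body of volume
$p$. By Busemann's inequality~\cite{Bus}, $\EE|\conv(0,X_1,\dots,X_d)|$ is at
least its value for the centered ball of volume $p$. This value is $R^dp$,
by~\eqref{eq:zonoid} with $N=d$. Hence $G_N(A;0)\ge e^{-4d}4^{-d}R^dp$.
\end{proof}

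\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $n=N+1\ge(C_1d)^{d(d+1)/4}$. If $C_1$ is large, then $N\ge4d^2$, and
Lemmas~\ref{lem:mean-upper} and~\ref{lem:crude} give, for all $A$ and
$x\in\partial A$,
\[N\bigl(G_N(A;x)-\oG_N(A)\bigr)
\ge(c/\sqrt d)^d-2Cd^2(C_1d)^{-d/2}\ge(C_1d)^{-d/2}.\]
We conclude by Lemma~\ref{lem:variation}.
\end{proof}

\subsection{The best constant in high dimension}
\begin{lemma}[The center of the half-ball]\label{lem:half-ball}
For all $N\ge d$,
\[(N+1)\,G_N(\BB^d_+;0)\le\frac{2\pi\kappa_{d-1}}{\kappa_d}(\pi R)^d
=\Bigl(\frac\pi{2d}\Bigr)^{d/2}e^{o(d)}.\]
\end{lemma}
\begin{proof}
Here $\EE\ip uX_+=\frac12\EE|\ip uX|+\frac12\ip u{\EE X}=R\|u\|+Ru_d$. So $Z$
is the ball of radius $R$ centered at $Re_d$. Suppose that $u$ makes an angle
$\omega$ with $-e_d$. The boundary point of $Z$ with outer normal $u$ has last
coordinate $R(1-\cos\omega)$. It is represented by $g=\ind\{\ip u\cdot>0\}$, a
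wedge with $\EE\,g(X)=\omega/\pi$. By concavity, $\fs\ge\omega/\pi$ on the
whole horizontal section of $Z$ through this point. Now~\eqref{eq:zonoid} gives
\[G_N(\BB^d_+;0)\le\frac{2\kappa_{d-1}R^d}{\kappa_d}\binom Nd
\int_0^\pi\Bigl(1-\frac\omega\pi\Bigr)^{N-d}\sin^d\omega\dd\omega.\]
Bounding $\sin\omega$ by $\omega$ leaves a beta integral, equal to
$\pi^{d+1}/((N+1)\binom Nd)$.
\end{proof}

No boundary point of any body does substantially worse.

\begin{lemma}[Sharp lower bound]\label{lem:sharp}
Uniformly over $N\ge d^2$, convex bodies $A\subset\RR^d$ and $x\in\partial A$,
\[NG_N(A;x)\ge\Bigl(\frac\pi{2d}\Bigr)^{d/2}e^{-o(d)}.\]
\end{lemma}
\begin{proof}
Assume~\eqref{eq:position}, and put $k:=d-1$ and $p:=d/N\le1/d$.
By~\eqref{eq:zonoid}, it suffices to find a large subset of $Z$ on which $\fs$
is at most about $p$. Fix $\delta\in(0,\frac1{10})$. We choose a large
$\beta\ge1$ depending on $\delta$, then a large integer $m\ge2$ depending on
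$\beta$ and $\delta$. In this proof $C$ may depend on $\beta$ and $m$, and $d$
is large in terms of all fixed parameters.

\smallskip\noindent\emph{Step 1: choice of the scale.}
For $0<F(a)<1$, set $\lambda:=\beta F(a)/F'(a)$. By log-concavity,
\begin{equation}\label{eq:growth}
F(a+\lambda t)\le F(a)e^{\beta t},\qquad t\in\RR.
\end{equation}
So $\EE F(a+\lambda\min(\xi,m))$ lies between $F(a)/2$ and
$e^{\beta^2/2}F(a)$. It is continuous in $a$, and we fix $a$ such that
\[\EE F(a+\lambda\min(\xi,m))=p.\]
Let $h_0:=a+(m+1)\lambda$ and $p_0:=F(h_0)$. Then $p/C\le F(a)\le2p$ and
$p\le p_0\le Cp$. In particular $\Lambda-F=o(F(a))$ uniformly on $[0,h_0]$.
Convexity gives $\Lambda(a)\le a\Lambda'(a)$, whence
\begin{equation}\label{eq:scale}
\lambda\le2\beta a,\qquad h_0\le Ca.
\end{equation}
It also shows that $\psi(t):=\Lambda(a+\lambda t)-\Lambda(a)$ has $\psi(t)/t$
nondecreasing and at least $\beta F(a)$ on $(0,m]$. In particular,
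\begin{equation}\label{eq:layer}
F(a+\lambda)-F(a)\ge(1-o(1))F(a).
\end{equation}

We claim that
\begin{equation}\label{eq:rho}
\varrho:=\EE\bigl[\xi F(a+\lambda\min(\xi,m))\bigr]
\ge\bigl(\sqrt{\pi/2}-\delta\bigr)p.
\end{equation}
Let $p':=\EE[\psi(\xi);0<\xi<m]$ and $\varrho':=\EE[\xi\psi(\xi);0<\xi<m]$.
Then $p'\ge\beta F(a)/4$. Since $\psi(t)/t$ is nondecreasing, Chebyshev's
association inequality gives
\[\frac{\varrho'}{p'}\ge\frac{\EE[\xi^2;0<\xi<m]}{\EE[\xi;0<\xi<m]}
\xrightarrow[m\to\infty]{}\sqrt{\pi/2}.\]
Choose $m$ with $\EE[\xi e^{\beta\xi};\xi\ge m]\le\frac12$. Separating the
cases $\xi\le0$, $0<\xi<m$ and $\xi\ge m$, and using~\eqref{eq:growth} in the
last one, we see that $|p-p'|$ and $|\varrho-\varrho'|$ are at most
$2F(a)\le8p'/\beta$. This proves~\eqref{eq:rho} for large $\beta$ and $m$.

\smallskip\noindent\emph{Step 2: normalization.}
Let $(Y,H)$ be uniform in $A\cap\{h\le h_0\}$. A volume-preserving linear map
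of the form $(y,h)\mapsto(T(y-hv),h/|\det T|)$ makes $Y$ isotropic, that is,
centered with identity covariance. This map multiplies $a,\lambda,h_0$ by a
common factor and preserves Step~1. The vector $Y$ is log-concave. The entropy
of $(Y,H)$ is $\log p_0$, and it is at most the sum of the entropies of $Y$ and
$H$, hence at most $\frac k2\log(2\pi e)+\log h_0$. With~\eqref{eq:scale}, this
gives
\begin{equation}\label{eq:entropy}
a\ge C^{-1}p\,(2\pi e)^{-k/2}.
\end{equation}

\smallskip\noindent\emph{Step 3: tilted caps.}
For $\theta\in\Sp^{k-1}$, put $\ell_\theta(y,h):=a-h+\lambda\ip\theta y$. Let
$g_\theta$ be the indicator of $\{\ell_\theta\ge0,\ h\le a+m\lambda\}$, and set
\[z^\theta=(z^\theta_y,z^\theta_h):=\int_Ag_\theta(y,h)\,(y,h)\dd y\dd h\in Z,
\qquad
b_j:=\int_{A\cap\{j\le(h-a)/\lambda\le j+1\}}(\ell_\theta)_+,\quad j\ge0.\]
By Proposition~A in the Appendix, there are a vector $z_0\in\RR^k$ and a set
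$\Theta$ containing at least half of the sphere $\Sp^{k-1}$ such that,
uniformly for $\theta\in\Theta$,
\begin{gather}
\int_Ag_\theta=p+o(p),\qquad
\|z^\theta_y-z_0-\varrho\theta\|=o(p),\label{eq:typical}\\
b_0\ge\lambda F(a)\bigl(\EE(\xi-1)_+-o(1)\bigr),\qquad
b_m\le\lambda F(a)\bigl(e^{\beta(m+1)}\EE(\xi-m)_++o(1)\bigr).\notag
\end{gather}
The last line also uses~\eqref{eq:layer} and~\eqref{eq:growth}. We have
$\EE(\xi-1)_+>\frac1{20}$. Choose $m$ so large that
$e^{\beta(m+1)}\EE(\xi-m)_+\le2^{-m}\delta/(40\beta)$. Then
$b_m\le2^{-m}b_0$. The sequence $(b_j)$ is log-concave by Pr\'ekopa's theorem,
so $b_{j+1}\le b_j/2$ for $j\ge m$. By~\eqref{eq:scale},
\[\sum_{j\ge m}b_j\le2b_m\le\frac{\delta\lambda F(a)}{10\beta}\le\delta ap.\]
For any $0\le g\le1$, we therefore have
$\int_Ag\ell_\theta\le\int_A(\ell_\theta)_+\le\int_Ag_\theta\ell_\theta+\delta ap$.
Expanding $\ell_\theta$ and dividing by $a$, we obtain for $\theta\in\Theta$
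and $z=(z_y,z_h)\in Z$,
\begin{equation}\label{eq:certificate}
\fs(z)\le(1+2\delta)p+\frac{|z_h-z^\theta_h|}a+2\beta\|z_y-z^\theta_y\|.
\end{equation}

\smallskip\noindent\emph{Step 4: a large subset of $Z$.}
Functions $g$ supported on $\{h\le h_0\}$ provide two families of points of
$Z$. Those which are constant there give the segment
$\{0\}\times[0,p_0\EE H]$. Here $\EE H\ge a/3$, because
$\PP(H\ge a)\ge\frac13$ by~\eqref{eq:layer}. Next, Borell's comparison of
moments gives $\EE\ip\theta Y_+\ge c_0$ for all unit vectors $\theta$, with
$c_0\in(0,1)$ absolute. So every vector of $\RR^k$ of norm at most $c_0p_0$ is
the first component of a point of $Z$ whose second component is in
$[0,p_0h_0]$.

Let $\eta\in(0,\delta)$. For $\theta\in\Theta$, consider the points
\[z=(1-2\eta)z^\theta+\eta z'+\eta z''\in Z,\]
with $z'$ in the second family and $z''$ in the segment. Since $Y$ is
isotropic, $\|z^\theta_y\|\le p_0$. Hence $\|z_y-z_y^\theta\|\le3\eta p_0$, and
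also $|z_h-z^\theta_h|\le2\eta p_0h_0$. By~\eqref{eq:scale}
and~\eqref{eq:certificate}, we have $\fs(z)\le(1+3\delta)p$ provided that
$\eta$ is small in terms of $\beta,m,\delta$. We fix such an $\eta$.

By~\eqref{eq:typical}, the component $z_y$ takes every value of the form
\[(1-2\eta)z_0+t\theta,\qquad\theta\in\Theta,\quad
0\le t-(1-2\eta)\varrho\le c_0\eta p/2.\]
For each such value, $z_h$ covers an interval of length at least $\eta pa/3$.
Polar coordinates, then~\eqref{eq:rho} and~\eqref{eq:entropy}, give
\begin{align*}
|\{z\in Z:\fs(z)\le(1+3\delta)p\}|
&\ge\frac{k\kappa_k}2\bigl((1-2\eta)\varrho\bigr)^{k-1}
\cdot\frac{c_0\eta p}2\cdot\frac{\eta pa}3\\
&\ge p^{d+1}\Bigl((1-2\delta)\bigl(\sqrt{\pi/2}-\delta\bigr)\Bigr)^d
d^{-d/2}e^{-o(d)},
\end{align*}
since $\kappa_k(2\pi e)^{-k/2}=d^{-d/2}e^{o(d)}$. Moreover, by~\eqref{eq:mode},
\[\binom Ndp^d\bigl(1-(1+3\delta)p\bigr)^{N-d}\ge e^{-4\delta d-o(d)}.\]
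We insert both estimates into~\eqref{eq:zonoid}. As $Np=d$ and $\delta$ is
arbitrary, the lemma follows.
\end{proof}

\section{Location of the threshold}\label{sec:threshold}
The half-ball will give counterexamples when $N\ge500d$. For smaller samples we
use the cube, whose symmetries allow a direct comparison of the integrands
in~\eqref{eq:BP}.

\begin{lemma}[Small samples]\label{lem:cube}
Let $A=[-\frac12,\frac12]^d$ and $x=e_1/2$. If $d$ is large and
$d\le N\le500d$, then $G_N(A;x)<\oG_N(A)$.
\end{lemma}
\begin{proof}
Let $W$ be uniform among the $2d$ points $\pm e_i/2$, and let $\nu$ be the
measure $f^dD\dd t\dd u$. By symmetry, $G_N(A;x)=\EE\,G_N(A;W)$,
so~\eqref{eq:BP} gives
\[\frac{\oG_N(A)-G_N(A;x)}{\binom Nd}=\int\chi\,(1-s)^{N-d}\dd\nu,\qquad
\chi(u,t):=\EE(\ip uX-t)_+-\EE(\ip uW-t)_+.\]
As $X$ and $W$ are symmetric, $\chi$ and $\nu$ are even in $t$. Central
hyperplane sections of the cube have area between $1$ and
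$\sqrt2$~\cite{Hen,Ball}. Thus $f\le\sqrt2$, and
$\EE(\ip uX-t)_+\ge s^2/3$. For $t\ge0$, we also have
$\EE(\ip uW-t)_+\le\frac12(\EE\ip uW^2)^{1/2}=1/(4\sqrt d)$. Therefore
\[\chi\ge\frac{s^2}3-\frac1{4\sqrt d},\qquad t\ge0.\]

On $\{\frac14\le s\le\frac12\}$, we get $\chi\ge\frac1{50}$ for large $d$.
There we also have $f\ge\frac12$, because a log-concave density is a concave
function of its tail probability. By~\eqref{eq:cov}, this region contributes at
least $c^dd\kappa_d\ge(c/\sqrt d)^d$ to the integral.

For $t\ge0$, the function $\chi$ can be negative only where $s\le d^{-1/4}$.
Put $M:=\lceil d^{5/4}\rceil$, so that $(1-s)^{M-d}\ge c^d$ there. By evenness
and~\eqref{eq:BP}, the total negative contribution is at most
\[2\int_{\{s\le d^{-1/4}\}}\EE(\ip uW-t)_+\dd\nu
\le C^d\binom Md^{-1}G_M(A;x).\]
A polytope with at most $M+1$ vertices in $\BB^d$ has volume at most
$(C\log(1+M/d)/d)^{d/2}\kappa_d$, by a theorem of B\'ar\'any and
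F\"uredi~\cite{BF}. Since $A\subset\frac{\sqrt d}2\BB^d$, this gives
$G_M(A;x)\le(C\log d/d)^{d/2}$. As $\binom Md\ge d^{d/4}$, the negative
contribution is at most $(Cd^{-3/4}\sqrt{\log d})^d$. This is less than the
positive contribution for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate} and of
Theorem~\ref{thm:threshold}(i)]
Let $n=N+1\ge((\frac2\pi+\varepsilon)d)^{d^2/4}$. By
Lemma~\ref{lem:mean-upper}, every convex body satisfies
\[N\oG_N(A)\le\Bigl(\bigl(\tfrac2\pi+\varepsilon\bigr)d\Bigr)^{-d/2}e^{o(d)}.\]
This is exponentially smaller than the lower bound of Lemma~\ref{lem:sharp}.
Hence Lemma~\ref{lem:variation} gives
$\fr(d,n)\ge(\pi/(2d))^{d/2}e^{-o(d)}>0$. It also gives
$\fr(d,n)\le nG_N(\BB^d_+;0)$, and Lemma~\ref{lem:half-ball} provides the
matching upper bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Let $N=n-1$. By Lemma~\ref{lem:variation}, we need a body $A$ and a point
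$x\in\partial A$ with $G_N(A;x)<\oG_N(A)$. For $N\le500d$, this is
Lemma~\ref{lem:cube}. Otherwise, take $A=\BB^d_+$ and $x=0$, and compare
Lemmas~\ref{lem:mean-lower} and~\ref{lem:half-ball}. For $N\le e^{d^{3/2}}$,
the inequality follows from $\frac94>\frac\pi2$. For the remaining values of
$N$, it follows from $N^{-2/d}\ge((\frac2\pi-\varepsilon)d)^{-d/2}$.
\end{proof}

\section*{Appendix}
Most one-dimensional marginals of a random vector which is concentrated near a
sphere are close to Gaussian. This principle goes back to Sudakov and to
Diaconis and Freedman~\cite{DF}. We need a version with an auxiliary variable,
which also locates the barycenter of a cap. We use Klartag's thin-shell
theorem~\cite{Kla} in the following form: there is a sequence
$\varepsilon_j\to0$ such that every isotropic log-concave vector $Y$ in $\RR^j$
satisfies $\EE\bigl|\|Y\|^2-j\bigr|\le\varepsilon_jj$.

\begin{propA}[Caps in a typical direction]
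Let $Y$ be an isotropic log-concave vector in $\RR^k$, let $H$ be a real random
variable on the same probability space, and let $\xi$ be independent of
$(Y,H)$. Let $\varphi$ have one of the forms
\[\varphi(h,t)=\chi(h)\ind\{t\ge\tau(h)\}\qquad\text{or}\qquad
\varphi(h,t)=\chi(h)(t-\tau(h))_+,\]
where $\chi,\tau$ are measurable, $0\le\chi\le1$, and $\tau\ge0$ in the second
case. Then
\[\EE\varphi(H,\ip\theta Y)-\EE\varphi(H,\xi)\longrightarrow0,\]
and in the first case also
\[\bigl\|\EE[\varphi(H,\ip\theta Y)Y]-\EE[\varphi(H,\xi)Y]
-\EE[\xi\varphi(H,\xi)]\,\theta\bigr\|\longrightarrow0.\]
Both limits hold as $k\to\infty$, in probability for $\theta$ uniform on
$\Sp^{k-1}$, and uniformly in $Y,H,\varphi$.
\end{propA}
\begin{proof}
Write $\theta=\Gamma/\|\Gamma\|$, where $\Gamma$ is an independent standard
Gaussian vector. We let $\EE$ act on all variables except $\Gamma$, and write
$\EE_\Gamma$ for the expectation in $\Gamma$. The variable
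$\xi_Y:=\ip\Gamma Y/\|Y\|$ is standard Gaussian and independent of $(Y,H)$.
Moreover $\ip\theta Y=\xi_Y\|Y\|/\|\Gamma\|$, and $\|Y\|/\|\Gamma\|\to1$ in
probability. Let $E:=\{\|Y\|\ge\sqrt k/2\}$. Then
\[\varphi(H,\ip\theta Y)-\ind_E\,\varphi(H,\xi_Y)\longrightarrow0\]
in $L^2$, jointly in all variables. In the first case this holds because
$\xi_Y$ has a bounded density. In the second case, $\varphi$ is $1$-Lipschitz
in $t$ and the fourth moments are bounded. Isotropy gives
$\|\EE[\zeta Y]\|^2\le\EE\zeta^2$ for every real random variable $\zeta$. So we
may replace $\varphi(H,\ip\theta Y)$ by $\ind_E\,\varphi(H,\xi_Y)$ in both
statements.

Expand $\varphi(h,t)=\varphi_0(h)+\varphi_1(h)t+\varphi_2(h,t)$, where
$\varphi_2(h,\cdot)$ is orthogonal to $1$ and $t$ for the Gaussian measure.
Each of the three terms has Gaussian $L^2$ norm at most $1$. Let $(Y',H',E')$
be an independent copy of $(Y,H,E)$. Given $Y$ and $Y'$, the correlation of
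$\xi_Y$ and $\xi_{Y'}$ is $\gamma:=\ip Y{Y'}/(\|Y\|\|Y'\|)$. On $E\cap E'$ we
have $|\gamma|\le4|\ip Y{Y'}|/k$. Borell's comparison of moments gives
$\EE|\ip Y{Y'}|^3\le Ck^{3/2}$. By the Hermite expansion,
\begin{align*}
\EE_\Gamma\bigl(\EE[\ind_E(\varphi(H,\xi_Y)-\varphi_0(H))]\bigr)^2
&\le\EE[|\gamma|;E\cap E']\le4k^{-1/2},\\
\EE_\Gamma\bigl\|\EE[\ind_E\,\varphi_2(H,\xi_Y)Y]\bigr\|^2
&\le\EE[|\ip Y{Y'}|\gamma^2;E\cap E']\le Ck^{-1/2}.
\end{align*}
The first bound proves the first limit, as $\PP(E)\to1$.

For the second limit, the term $\varphi_0$ contributes
$\EE[\varphi(H,\xi)Y]+o(1)$, and $\varphi_2$ is negligible by the second bound.
The linear term contributes $\EE[\zeta YY^{\mathsf T}]\,\Gamma/\sqrt k$, where
$\zeta:=\ind_E\,\varphi_1(H)\sqrt k/\|Y\|$. We have $|\zeta|\le2$ and
$\EE\zeta=\EE[\xi\varphi(H,\xi)]+o(1)$. The symmetric matrix
$T:=\EE[\zeta(YY^{\mathsf T}-I)]$ has operator norm at most $4$. For an
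orthogonal projection $\Pi$ of rank $j$, the thin-shell theorem applied to
$\Pi Y$ gives
\[|\operatorname{tr}(\Pi T)|\le2\,\EE\bigl|\|\Pi Y\|^2-j\bigr|
\le2\max_{i\le k}\varepsilon_ii=o(k).\]
Taking the projections onto the positive and negative eigenspaces shows that
$T$ has trace norm $o(k)$. Hence
$\EE_\Gamma\|T\Gamma\|^2/k=\operatorname{tr}(T^2)/k\to0$. Since
$\|\Gamma/\sqrt k-\theta\|\to0$ in probability, the proof is complete.
\end{proof}

\end{document}
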